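# Slow viscous flow past an obstacle: the Kaplun–Lagerstrom expansions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagerstrom's model equation was invented to explain the matched asymptotic expansions of steady Navier–Stokes flow past a body at small Reynolds number ε. We justify these expansions for the Navier–Stokes equations themselves, to all orders, for an arbitrary smooth body in two or three dimensions. In the plane we prove that Kaplun's series in 1/log ε converges, as does the logarithmic series multiplying each higher power of ε. In space we bound the power of log ε at every order, sharply for the sphere, and sum the leading logarithms of the force in closed form.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^n$, $n=2,3$, be a bounded domain with smooth connected boundary and $0\in\mathcal O$. Let $\Omega$ be its exterior and $e=e_1$. Consider

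$$-\Delta u+\varepsilon\,u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\quad u(\infty)=e. \tag{1.1}$$

For small $\varepsilon>0$ there is exactly one solution with $\nabla u\in L^2$. See [10, Ch. X] for $n=3$, and Finn–Smith [7] and Korobkov–Ren [15] for $n=2$. Let $F$ be the force on the body, and put

$$y=\varepsilon x,\qquad U(y)=u(x),\qquad \lambda=\log(1/\varepsilon).$$

### Previous results

Kaplun and Lagerstrom [14] and Proudman and Pearson [21] treated (1.1) formally, by matching an inner expansion in $x$ to an outer expansion in $y$. For the sphere, Proudman and Pearson found the $\varepsilon^2\log\varepsilon$ term of the drag, and Chester and Breach [4] reached $\varepsilon^3\log\varepsilon$. Brenner and Cox [2] treated general bodies. For the cylinder, Kaplun [13] obtained an infinite series in $1/\lambda$. Kropinski, Ward and Keller [16] proposed a "hybrid" problem to sum it, and Skinner [23] studied terms beyond it. These calculations are formal; see the survey [24].

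Rigorous expansions are available for Lagerstrom's model ODE, for example in Popović–Szmolyan [20]. Hastings and McLeod [11] derived them from a uniformly convergent series, assuming neither their form nor a matching principle.

For (1.1), the first terms have been justified by Finn [6], Finn–Smith [7], Hsiao [12] and Fischer–Hsiao–Wendland [8]. Babenko [1] and Sazonov [22] gave convergent series representations in three dimensions, with terms that themselves depend on $\varepsilon$. I know of no earlier proof of the expansions to all orders, or of the convergence of Kaplun's series.

### New results

A *log-polynomial* in $t$ is a finite sum $\sum c_{mk}t^m(\log 1/t)^k$ with $m\in\mathbb Z$, $k\ge0$. A function $b$ is *polyhomogeneous at $0$* if, for each $M$, $b(r\omega)$ equals a log-polynomial in $r$ up to $O(r^M)$, with coefficients and error bounded uniformly in $|\omega|=1$. Polyhomogeneity at infinity is defined in the same way with $r=1/|x|$.

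**Theorem 1.** *There are coefficients $u_m(x,\lambda)$, $U_m(y,\lambda)$, $F_m(\lambda)$, $m\geq0$, such that for every $\theta\in(0,1)$, every $M$, and all sufficiently large $N$,*

$$\sup_{x\in\Omega,\ |y|\le\varepsilon^\theta}\Big|u-\sum_{m<N}\varepsilon^mu_m\Big|+\sup_{|y|\ge\varepsilon^\theta}\Big|U-\sum_{m<N}\varepsilon^mU_m\Big|+\Big|F-\sum_{m<N}\varepsilon^mF_m\Big|=O(\varepsilon^M). \tag{1.2}$$

*(a) If $n=2$, there is one $\delta_0>0$ such that all coefficients are holomorphic functions of $\delta=1/\lambda$ in $0<|\delta|<\delta_0$, with at most a pole at $0$.*

*(b) If $n=3$, the coefficients are polynomials in $\lambda$. The $u_m$ are polyhomogeneous at infinity and the $U_m$ at $0$. The two resulting double series coincide under $y=\varepsilon x$ (matching). The coefficients are solenoidal, $u_m|_{\partial\Omega}=0$, $U_0=e$, $U_m(\infty)=0$ for $m\ge1$, and*

$$-\Delta u_m+\nabla p_m=-\!\!\sum_{i+j=m-1}\!\!u_i\cdot\nabla u_j,\qquad(-\Delta+\partial_1)U_m+\nabla P_m=-\!\!\sum_{\substack{i+j=m\\ i,j\ge1}}\!\!U_i\cdot\nabla U_j. \tag{1.3}$$

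*These properties determine the coefficients uniquely.*

Thus Kaplun's overlap hypothesis holds at every intermediate scale $|y|=\varepsilon^\theta$. No convergence of the full series in $\varepsilon$ is claimed.

Let $\Gamma$ be the Stokeslet. With $\omega=y/|y|$,

$$\Gamma=\frac{-\log|y|\,I+\omega\otimes\omega}{4\pi}\quad(n=2),\qquad \Gamma=\frac{I+\omega\otimes\omega}{8\pi|y|}\quad(n=3).$$

For $n=2$ and small $f$, let $e+V_f$ be the flow in the whole plane, with unit viscosity, driven by the point force $-f$ at the origin. It is constructed in Section 4, and

$$V_f(y)=-\Gamma(y)f-Df+Q(f)+o(1)\quad(y\to0),\qquad D=\tfrac1{4\pi}\operatorname{diag}(\log4-\gamma,\ \log 4-\gamma-1).$$

Here $\gamma$ is Euler's constant, and $Q(f)=O(|f|^2)$ is holomorphic and independent of the body. Let $\Lambda f$ be the limit at infinity of the bounded Stokes flow in $\Omega$ with boundary values $\Gamma f$. Let $S(\Gamma f)$ be that flow minus its limit.

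**Theorem 2 (Kaplun's series converges).** *Let $n=2$. Then $F_0$ is holomorphic in $|\delta|<\delta_0$ and is the small solution of*

$$\Big(\frac{\lambda}{4\pi}+D+\Lambda\Big)F_0=e+Q(F_0). \tag{1.4}$$

*For some $C$ we have $F=F_0+O(\varepsilon\lambda^C)$ and, uniformly in $\Omega$,*

$$u(x)=e+V_{F_0}(\varepsilon x)+S(\Gamma F_0)(x)+O(\varepsilon\lambda^C). \tag{1.5}$$

*The expansion of the main term of (1.5) in powers of $\delta$ converges uniformly in $\Omega$.*

Equation (1.4) is the hybrid problem of [16], and Kaplun's procedure solves it in powers of $\delta$. For the unit disc $\Lambda=I/8\pi$, and dropping $Q$ gives Lamb's drag $4\pi/(\lambda+\log4-\gamma+\frac12)$. Formula (1.5) is the Navier–Stokes counterpart of the series in [11].

For $n=3$, let $A$ be the Stokes resistance matrix: the Stokes flow past $\mathcal O$ with velocity $a$ at infinity exerts the force $Aa$.

**Theorem 3 (the leading logarithms).** *Let $n=3$. Then $F_m$ has degree at most $m/2$ in $\log\varepsilon$. Let $\mathcal F_k$ be the coefficient of $(\varepsilon^{2}\log\varepsilon)^k$ in $F$. The series $\mathcal F(z)=\sum\mathcal F_kz^k$ converges near $0$ and satisfies*

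$$\mathcal F=A\exp\big(z\,\mathcal C(\mathcal F)\big)e,\qquad \mathcal C(f)=\frac{31\,f\otimes f-7|f|^2I}{3840\pi^2}. \tag{1.6}$$

*For the unit sphere,*

$$F=6\pi\Big(1+\frac38\varepsilon+\frac9{40}\varepsilon^2\log\varepsilon\Big)e+O(\varepsilon^2),\qquad \mathcal F_k=6\pi\frac{(2k+1)^{k-1}}{k!}\Big(\frac9{40}\Big)^ke.$$

The case $k=1$ is the term found in [21, 2]. The cases $k\ge2$, beginning with $6\pi\cdot\frac{81}{640}\varepsilon^4\log^2\varepsilon$, appear to be new even formally.

### Method

As in [11], we work from an integral equation. We show that the class of families with overlapping inner and outer expansions is closed under every operation in that equation. Matching then follows as a consequence. Section 3 is an elementary, low-regularity relative of Melrose's push-forward theorem [19] and of Fraenkel's analysis of matching [9]. Theorem 3 uses a renormalization argument in the spirit of Chen, Goldenfeld and Oono [3].

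## 2. Linear tools

### The Oseen tensor

Let $E$ be the fundamental tensor of the Oseen system $(-\Delta+\partial_1)v+\nabla P=0$, $\operatorname{div}v=0$. We use these standard facts [10, §VII.3].

* **(O1)** $\nabla E\in L^r(\mathbb R^n)$ for $\frac{n+1}n<r<\frac n{n-1}$, and $\partial_1E\in L^r$ for $1<r<\frac n{n-1}$. If $n=2$, the second range holds for every entry of $\nabla E$ except $\partial_2E_{11}$. Also, if $n=2$, then $E_{11}\in L^p$ for $3<p<\infty$, and the other entries lie in $L^p$ for $2<p<\infty$.
* **(O2)** If $k\in L^r$ is an entry of $\nabla E$, then $\sup_{|z|\le1/2}|\partial^\alpha k(y-z)|$ lies in $L^r\cap L^\infty(|y|>1)$ for each $\alpha$. This follows from interior estimates, since $\Delta(\Delta-\partial_1)k=0$ off the origin.
* **(O3)** At $0$ there is an expansion $E\sim\sum_{j\ge2-n}E^{(j)}$, which may be differentiated termwise. Each $E^{(j)}$ is homogeneous of degree $j$ and smooth off $0$, plus, if $n=2$, a homogeneous polynomial of degree $j$ times $\log|y|$.

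For $n=2$, put $G=\frac1{2\pi}e^{y_1/2}K_0(|y|/2)$ and $\tilde G=G+\frac1{2\pi}\log|y|$. Then $E_{22}=\partial_1\tilde G$, $E_{12}=E_{21}=-\partial_2\tilde G$ and $E_{11}=G-E_{22}$. Hence

$$E=\Gamma+D+o(1)\qquad(y\to0). \tag{2.1}$$

For $n=3$, $E=\frac1{4\pi}(\Delta I-\nabla\nabla)\int_0^{(|y|-y_1)/2}t^{-1}(1-e^{-t})\,dt$. Hence

$$E^{(-1)}=\Gamma,\qquad 32\pi E^{(0)}=(\Delta I-\nabla\nabla)(|y|y_1)-(3I-e\otimes e). \tag{2.2}$$

### The exterior Stokes problem

We use the maximum modulus theorem [17, 18]. For $g\in C(\partial\Omega)$ there is a unique bounded Stokes flow in $\Omega$, continuous up to the boundary, equal to $g$ there, and tending to $0$ at infinity if $n=3$. It is bounded by $C\|g\|_\infty$.

Let $\ell(g)$ be its limit at infinity. Let $Sg$ be the flow minus $\ell(g)$, extended by zero to $\mathcal O$. Green's representation outside a large ball [10, §V.3] shows that

$$|Sg(x)|\le C\|g\|_\infty/(1+|x|),$$

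and that $Sg$ has a multipole expansion at infinity in homogeneous terms of degrees $-1,-2,\dots$. If $n=2$, then $Sg$ exerts no net force [5] and $S$ annihilates constants.

### Spaces

Let $Y^p$ be the bounded Borel functions in $L^p(\mathbb R^n)$, with norm $\sup|\cdot|+\|\cdot\|_p$. Put

$$X=Y^4\times Y^{5/2}\quad(n=2),\qquad X=(Y^{7/2})^3\quad(n=3).$$

Define $X_0$ in the same way, with the $L^7$ norm in place of the supremum. Write $(a\otimes b)_{jk}=a_jb_k$ and

$$(\mathcal KT)_i=\partial_kE_{ij}*T_{jk}.$$

Thus $\mathcal KT$ solves the Oseen system with right side $\operatorname{div}T$. We have

$$\|\mathcal K(a\otimes b)\|_X\le C\|a\|_{X_0}\|b\|_{X_0}. \tag{2.3}$$

Indeed, apply Young's inequality $L^r*L^p\subset L^q$ with the following exponents.

| Term | $(r,p,q)$ |
|---|---|
| $n=3$, all terms | $(7/5,\ 7/4,\ 7/2)$ |
| $n=2$, $\partial_2E_{11}*(a_1b_2)$ | $(5/3,\ 20/13,\ 4)$ |
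| $n=2$, all other terms | $(10/9,\ 2,\ 5/2)$ |

For the supremum use $L^{7/5}*L^{7/2}$ if $n=3$ and $L^{5/3}*L^{5/2}$ if $n=2$. This also shows that $\mathcal K(a\otimes b)$ is continuous and vanishes at infinity.

If $s(y)=Sg(y/\varepsilon)$, then $\|s\|_p\le C\varepsilon^{n/p}\|g\|_\infty$ for $p>n$. Since $\mathcal K(s\otimes e)=\partial_1E*s$, Young's inequality with $p=n+\frac14$ and the same supremum bound give

$$\|s\|_{X_0}+\|\mathcal K(s\otimes e)\|_X\le C\varepsilon^{2/7}\|g\|_\infty. \tag{2.4}$$

Finally, let $\varphi\in C_c^\infty(\mathbb R^n)$ be solenoidal and equal to a constant $a$ near $\overline{\mathcal O}$. Integration by parts gives

$$F\cdot a=\int_\Omega\big(u\cdot\Delta\varphi+\varepsilon\,u\otimes u:\nabla\varphi\big)\,dx. \tag{2.5}$$

## 3. Families with overlapping expansions

A quantity *has an expansion* if, for each $M$, it is within $O(\varepsilon^M)$ of a log-polynomial in $\varepsilon$. An *outer polynomial* is a finite sum $\sum\varepsilon^m\lambda^kb_{mk}(y)$. An *inner polynomial* is a finite sum $\sum\varepsilon^m\lambda^ka_{mk}(x)$, where $x=y/\varepsilon$.

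**Definition.** A family $w=w_\varepsilon\in Y^p$ belongs to $\mathcal M^p$ if $\|w\|_{Y^p}=O(\varepsilon^\nu)$ for some real $\nu$, and for all $\theta\in(0,1)$ and all $M$ there are

* an outer polynomial within $O(\varepsilon^M)$ of $w$ in $Y^p(|y|\ge\varepsilon^\theta)$;
* an inner polynomial within $O(\varepsilon^M)$ of $w$, uniformly on $|y|\le\varepsilon^\theta$.

We call $M$ the *accuracy* of these polynomials. The following facts are immediate.

1. $\mathcal M^p$ is a vector space, increasing in $p$ and stable under multiplication by $\varepsilon^{\pm1}$ and $\lambda$. Products obey Hölder's rule.
2. If for every $M$ a family is within $O(\varepsilon^M)$ in $Y^p$ of a member of $\mathcal M^p$, then it is a member.
3. Let $b(y)$ be polyhomogeneous at $0$ and in $Y^p$ away from $0$. Then $1_{|y|>\varepsilon}\,b$ and $1_{\varepsilon\overline\Omega}\,b$ are members. So is $b$ itself if it is bounded and continuous at $0$.
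4. If $g_\varepsilon$ has an expansion in $C(\partial\Omega)$, then $Sg_\varepsilon(y/\varepsilon)\in\mathcal M^p$ for $p>n$. This uses the multipole expansion and fact 2.

We shall recover coefficients by interpolation. The functions $t^m\log^kt$ are linearly independent on $[\frac12,1]$. So for log-polynomials $P$ with a fixed finite index set, there are fixed nodes $t_i\in[\frac12,1]$ and fixed polynomials $q_{mki}$ such that

$$\tau^mc_{mk}=\sum_iq_{mki}(\log\tau)\,P(t_i\tau)\qquad(\tau>0). \tag{3.1}$$

Suppose $\|w\|_{Y^p}=O(\varepsilon^\nu)$. Apply (3.1) to outer and inner polynomials of accuracy at least $\nu$. Letting $\tau\to0$ shows that their coefficients vanish for $m<\nu$. Taking $\tau$ fixed shows that $b_{mk}\in Y^p$ away from $0$. Taking $\tau$ to be a small multiple of $|y|^{1/\theta}$, or of $\langle x\rangle^{-1/(1-\theta)}$ with $\langle x\rangle=2+|x|$, gives

$$|b_{mk}(y)|\le C|y|^{-\frac{m-\nu}\theta}\big|\log|y|\big|^C\quad(|y|\le\tfrac12),\qquad|a_{mk}(x)|\le C\langle x\rangle^{\frac{m-\nu}{1-\theta}}\log^C\langle x\rangle. \tag{3.2}$$

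The coefficients with $m<M$ do not depend on $\theta$, $M$ or the chosen polynomial, as one sees by fixing $x$ or $y$. They define the *outer* and *inner series* of $w$.

**Lemma 4.** *Let $w\in\mathcal M^p$.*

*(i) For given $\theta$ and $M$, all sufficiently long partial sums of the two series serve as the polynomials in the definition.*

*(ii) The outer coefficients are polyhomogeneous at $0$, and the inner ones at infinity.*

*(iii) The two resulting double series coincide.*

*Proof.* (i) Take $\theta'\in(\theta,1)$ and an outer polynomial of accuracy $N$ for $\theta'$. By (3.2), each of its terms with $m\ge N$ is $O(\varepsilon^{\nu+(N-\nu)(1-\theta/\theta')}\lambda^C)$ on $|y|\ge\varepsilon^\theta$. For large $N$ these terms can be dropped. The inner case is the same, with $\theta'<\theta$.

(ii) Fix a direction $\omega$. Put $r=|y|$ and $\sigma=1/|x|$, so that $\varepsilon=r\sigma$. Take an outer partial sum for $\theta=\frac23$ and an inner one for $\theta=\frac13$, both of accuracy $M>m$. For small $\tau$ they differ by $O(\tau^{2M})$ when $r\in[\tau,4\tau]$ and $\sigma\in[\tau/2,\tau]$.

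Use (3.1) to express $b_{mk}(r\omega)$ through the values of the outer sum at $\varepsilon=t_ir\tau$. Replace these by the values of the inner sum. At these points $x=\omega/(t_i\tau)$ does not depend on $r$. Hence

$$b_{mk}(r\omega)=P_\tau(r)+O(\tau^{M'})\quad\text{on }[\tau,4\tau],\qquad M'=2M-2m-1,$$

where $P_\tau$ is a log-polynomial whose index set is independent of $\tau$ and $\omega$.

Now $P_\tau-P_{\tau/2}=O(\tau^{M'})$ on $[\tau,2\tau]$. By (3.1), halving $\tau$ changes the coefficient of $r^j\log^lr$ by $O(\tau^{M'-j}|\log\tau|^C)$. Sum over dyadic $\tau$. For $j<M'$ the coefficient converges at this rate. For $j\ge M'$ it is $O(\tau^{M'-j}|\log\tau|^{C+1})$. So $b_{mk}(r\omega)$ equals a single log-polynomial up to $O(r^{M'-1})$, uniformly in $\omega$. As $M$ is arbitrary, $b_{mk}$ is polyhomogeneous. For $a_{mk}$, exchange $r$ and $\sigma$.

(iii) By (i) and (ii), each double series gives an asymptotic expansion of $w(\varepsilon^\theta\omega)$. Its terms have the form $\varepsilon^{m+j\theta}p_{mj}(\lambda,\theta\lambda)$ with polynomials $p_{mj}$. For irrational $\theta$ the exponents are distinct, so corresponding terms agree. Varying $\theta$ identifies the polynomials. ∎

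**Lemma 5.** *If $w\in\mathcal M^p$, then $\int_{|y|<1}w\,dy$ has an expansion.*

*Proof.* Split the integral at $|y|=\varepsilon^\theta$ and insert partial sums of the two series. By Lemma 4(ii), the integrals $\int_{\eta<|y|<1}b_{mk}$ and $\int_{|x|<1/\eta}a_{mk}$ have expansions in $\eta$. So, up to $O(\varepsilon^M)$, the integral of $w$ is a finite combination of terms $\varepsilon^{m+j\theta}\lambda^k$ with $m,j\in\mathbb Z$.

Do this for $\theta_1$ and $\theta_2$ such that $1,\theta_1,\theta_2$ are linearly independent over $\mathbb Q$. Comparing the two results shows that all terms with $j\neq0$ and exponent below $M$ vanish. ∎

**Lemma 6.** *Let $k\in L^r$ be an entry of $\nabla E$, and let $\frac1q=\frac1r+\frac1p-1>0$. If $T\in\mathcal M^p$, then $k*T\in\mathcal M^q$.*

*Proof.* Convolution with $k$ is bounded from $Y^p$ to $Y^q$. Let $\|T\|_{Y^p}=O(\varepsilon^\nu)$, and fix $\theta$ and $M$. The integer $J$ below is chosen last. Exponents denoted by $C$ do not depend on $J$.

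*Outer region, $|y|\ge\varepsilon^\theta$.* Put $R=\frac12\min(1,|y|)$ and

$$k_J(y,z)=k(y-z)-1_{|z|<R}\sum_{|\alpha|<J}\frac{(-z)^\alpha}{\alpha!}\partial^\alpha k(y).$$

Then

$$k*T(y)=\int k_J(y,z)T(z)\,dz+\sum_{|\alpha|<J}\frac{\partial^\alpha k(y)}{\alpha!}\Big(\int_{|z|<1}-\int_{R\le|z|<1}\Big)(-z)^\alpha T(z)\,dz .$$

The sum has outer polynomials of every accuracy, by Lemma 5 and the outer series of $T$.

By (O2) and (O3), there is $\mu\in Y^q$ such that $|\partial^\alpha k(y-z)|\le R^{-n-|\alpha|}\mu(y)$ for $|z|\le R$ and $|\alpha|\le J$. Hence $k_J$ defines a bounded operator $Y^p\to Y^q$, and

$$|k_J(y,z)|\le C_J|z|^JR^{-n-J}\mu(y)\qquad(|z|<R).$$

Fix $\theta'\in(\theta,1)$ and an outer polynomial $T^o$ for $T$ of accuracy $M$ on $|z|\ge\varepsilon^{\theta'}$. That region contributes $O(\varepsilon^M)$ to $\int k_J(T-T^o)\,dz$. On $|z|<\varepsilon^{\theta'}$ we have $|T|+|T^o|\le\varepsilon^{-C}|z|^{-C}$ by (3.2), so this region contributes $O(\varepsilon^{(\theta'-\theta)J-C})$. For large $J$ this is $O(\varepsilon^M)$. Also, for large $J$, the integral $\int k_JT^o\,dz$ converges term by term and is an outer polynomial.

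*Inner region, $|y|\le\varepsilon^\theta$.* Put $\rho=2(\varepsilon+|y|)=2\varepsilon(1+|x|)$ and

$$k^J(y,z)=k(y-z)-1_{|z|>\rho}\sum_{|\alpha|<J}\frac{y^\alpha}{\alpha!}(\partial^\alpha k)(-z).$$

Then

$$k*T(y)=\int k^J(y,z)T(z)\,dz+\sum_{|\alpha|<J}\frac{y^\alpha}{\alpha!}\Big(\int_{|z|>\varepsilon}-\int_{\varepsilon<|z|\le\rho}\Big)(\partial^\alpha k)(-z)T(z)\,dz .$$

The integral over $|z|>\varepsilon$ has an expansion. On $|z|<1$ this follows from fact 3 and Lemma 5, and on $|z|\geq1$ from (O2) and Hölder's inequality. In the integral over $\varepsilon<|z|\le\rho$, insert long partial sums of (O3) and of the inner series of $T$, and substitute $z=\varepsilon\xi$. This gives inner polynomials of every accuracy.

It remains to treat $\int k^JT\,dz$. Taylor's formula gives $|k^J|\le C_J|y|^J|z|^{1-n-J}$ for $\rho<|z|<1$. For $|z|\geq 1$ it bounds $|k^J|$ by $|y|^J$ times an $L^r$ function of $z$. In particular $\int_{|z|<1}|k^J|\,dz\le C_J$.

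Fix $\theta'\in(0,\theta)$ and an inner polynomial $T^i$ of accuracy $M$ on $|z|\le\varepsilon^{\theta'}$. Fix $d>0$ with $\theta'd+\nu\ge M$. Fix a partial sum $\tilde k$ of the expansion of $k$ such that $\partial^\alpha(k-\tilde k)=O(|z|^{d-|\alpha|})$ for all $\alpha$. Now make three changes.

* Discard $|z|>\varepsilon^{\theta'}$. This costs $O(\varepsilon^{(\theta-\theta')J-C})$.
* Replace $k$ by $\tilde k$ and $T$ by $T^i$. This costs $O(\varepsilon^M)$.
* Restore $|z|>\varepsilon^{\theta'}$. By (3.2), $|T^i|\le\varepsilon^{-C}(1+|z|)^C$ everywhere, so this costs $O(\varepsilon^{(\theta-\theta')J-C})$.

For large $J$ we obtain $\int_{\mathbb R^n}\tilde k^JT^i\,dz+O(\varepsilon^M)$. The substitution $z=\varepsilon\xi$ shows that this integral is an inner polynomial. ∎

We also need a finite-order statement for functions independent of $\varepsilon$. Let $\mathcal P_N$ be the algebra of functions which, on $0<|y|<1$, have the form

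$$\sum_{0\le j<N}|y|^jp_j(\omega,\log|y|)+O\big(|y|^N(1+|\log|y||)^C\big).$$

Here the $p_j$ are polynomials in the logarithm with bounded coefficients.

**Lemma 7.** *Let $k$ and $p$ be as in Lemma 6. If $T\in\mathcal P_N$ and $T\in Y^p(|y|\ge1)$, then $k*T\in\mathcal P_{N+1}$.*

*Proof.* The region $|z|\geq1$ contributes a function smooth near $0$.

For the remainder term of $T$, subtract from $k(y-z)$ its Taylor polynomial of degree $N$ in $y$. The subtracted integrals converge and form a polynomial in $y$. Splitting at $|z|=2|y|$ shows that the rest is $O(|y|^{N+1}|\log|y||^{C+1})$.

For a term of $T$ of degree $j$, write $k$ as a finite sum of terms from (O3) plus a $C^{N+1}$ function. The latter contributes a $C^{N+1}$ function. For a term of $k$ of degree $i\ge1-n$, substitute $z=|y|\xi$. This gives $|y|^{i+j+n}$ times powers of $\log|y|$ times integrals

$$\int_{|\xi|<1/|y|}k'(\omega-\xi)\,T'(\xi)\,d\xi,$$

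where $k'$ and $T'$ are homogeneous of degrees $i$ and $j$, up to powers of logarithms. Taylor expansion in $\omega$ on $|\xi|>2$ shows that the result is polyhomogeneous with nonnegative exponents. ∎

## 4. The integral equation

In the plane we first treat the force as a free parameter $f\in\mathbb C^2$. By (O1) and (2.3), for $|f|<r_0$ with $r_0$ small, the equation

$$V=-Ef-\mathcal K(V\otimes V) \tag{4.1}$$

has a unique small solution $V=V_f\in X_0$, holomorphic in $f$. The function $\mathcal K(V\otimes V)$ is bounded and continuous, and we set

$$Q(f)=-\mathcal K(V\otimes V)(0).$$

Since $V\in\mathcal P_0$, induction with Lemma 7 shows that $V$ is polyhomogeneous at $0$. Put

$$Bh=\mathcal K(V\otimes h+h\otimes V).$$

This operator maps $X_0$ to $X$. Decrease $r_0$ so that $B$ has norm at most $\frac12$ on both $X_0$ and $X$. From now on $r_0$ is fixed, and **all constants and finite index sets are independent of $f$**. The proofs in Section 3 preserve this uniformity.

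For $n=3$ put $V=0$ and $B=0$.

Let $\chi$ be the indicator of $\varepsilon\overline\Omega$. For continuous $h\in X$ define

$$g(x)=-(e+V+h)(\varepsilon x)\quad(x\in\partial\Omega),\qquad s(y)=Sg(y/\varepsilon),\qquad v=V+h+s.$$

We solve

$$h=\Phi(h):=-\mathcal K\big(\chi(v\otimes v-V\otimes V)+s\otimes e\big). \tag{4.2}$$

Suppose (4.2) holds. In $\varepsilon\Omega$, the field $V+h$ solves the Oseen system with right side $-\operatorname{div}(v\otimes v)-\partial_1s$, and $s$ solves the Stokes system. Hence $U=e+v$ solves the Navier–Stokes equations there with unit viscosity, and $U(\infty)=e$. On the boundary $U$ equals the constant $-\ell(g)$, which is zero if $n=3$.

Moreover $\nabla U\in L^2(\varepsilon\Omega)$. Indeed, $\nabla\mathcal K$ and $\partial_1E\,*$ have bounded Fourier multipliers, and $\nabla E\in L^2$ away from $0$. The quadratic terms lie in $L^2$, and $s$ is the sum of an $L^2$ function and a function with gradient in $L^2$. Finally, $g$ is Hölder continuous of every exponent below $1$, so $Sg$ is the usual finite-energy Stokes solution.

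**Proposition 8.** *For small $\varepsilon$, equation (4.2) has a unique continuous solution with $\|h\|_X\le\varepsilon^{1/4}$. It is holomorphic in $f$. It belongs to the class $\mathcal M$ obtained by replacing each $Y^p$ in the definition of $X$ by $\mathcal M^p$.*

*Proof.* *Existence.* Write $\Phi=-B+\Psi$, where

$$\Psi(h)=\mathcal K\big((1-\chi)(V\otimes h+h\otimes V)-V\otimes s-s\otimes V-\chi(h+s)\otimes(h+s)-s\otimes e\big).$$

We have $\|(1-\chi)h\|_{X_0}\le C\varepsilon^{2/7}\|h\|_X$ and $\|g\|_\infty\le C(\lambda+\|h\|_X)$. By (2.3) and (2.4), on any ball $\|h\|_X\le C\varepsilon^{1/4}$,

$$\|\Psi(h)\|_X=O(\varepsilon^{2/7}\lambda),\qquad\operatorname{Lip}\Psi=O(\varepsilon^{1/4}).$$

So $(I+B)^{-1}\Psi$ is a contraction of the stated ball. Its fixed point is holomorphic in $f$, and real for real $f$.

*The map $\Phi$ preserves $\mathcal M$.* If $h_0\in\mathcal M$ is continuous, its boundary datum $g$ has an expansion in $C(\partial\Omega)$. Facts 1, 3 and 4, together with Lemma 6 for the exponents of Section 2, give $\Phi(h_0)\in\mathcal M$.

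*Improving an approximation.* Suppose $h_0\in\mathcal M$ is continuous and $\|h-h_0\|_X=O(\varepsilon^\nu)$ with $\nu\ge\frac14$. This holds for $h_0=0$ and $\nu=\frac14$. We show that $\nu$ can be increased by $\frac1{21}$. Fact 2 then finishes the proof.

Put $R=\Phi(h_0)-h_0\in\mathcal M$. Then

$$(I+B)(h-h_0)=R+\Psi(h)-\Psi(h_0).$$

Hence $\|R\|_X=O(\varepsilon^\nu)$, and in $X$

$$h=h_0+R-B(I+B)^{-1}R+O(\varepsilon^{\nu+1/4}). \tag{4.3}$$

For $n=3$, the improved approximation is $h_0+R$.

For $n=2$, let $R_0$ be the sum of the terms $\varepsilon^m\lambda^kb_{mk}$ of the outer series of $R$ with $m<\nu+\frac1{10}$. All of them have $m\ge\nu$. By (3.2) with $\theta=\frac12$, these $b_{mk}$ are $O(|y|^{-1/5})$ at $0$. They are polyhomogeneous with integer exponents, so they are at most logarithmically singular. Thus they lie in $X_0$ and in every $\mathcal P_N$.

On $|y|\ge\varepsilon^{1/4}$, the same bound (3.2) shows that each omitted term is $O(\varepsilon^{\nu+1/20}\lambda^C)$ in $X$. On $|y|<\varepsilon^{1/4}$, both $R$ and $R_0$ have $X_0$ norm $O(\varepsilon^{\nu+1/14}\lambda^C)$. Therefore

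$$\|R-R_0\|_{X_0}=O(\varepsilon^{\nu+1/21}).$$

Since $B(I+B)^{-1}$ maps $X_0$ boundedly to $X$, we may replace $B(I+B)^{-1}R$ by $B(I+B)^{-1}R_0$ in (4.3), with this error.

For each coefficient $b$ of $R_0$, the function $\zeta=(I+B)^{-1}b$ satisfies $\zeta=b-B\zeta$, and $B\zeta$ is bounded and continuous. Induction with Lemma 7 shows that $B\zeta$ is polyhomogeneous. So $B\zeta\in\mathcal M$ by fact 3. The improved approximation is $h_0+R-B(I+B)^{-1}R_0$. ∎

Consequently $\chi v\in\mathcal M$, and $g$ has an expansion. All their coefficients are holomorphic in $f$, because (3.1) expresses them as uniform limits of holomorphic functions.

## 5. The plane: proofs of Theorem 1(a) and Theorem 2

The boundary value of $U$ is the constant $c(f,\varepsilon)=-\ell(g)$. By (2.1), for $x\in\partial\Omega$,

$$V(\varepsilon x)=-\Big(\frac\lambda{4\pi}+\Gamma(x)+D\Big)f+Q(f)+o(1).$$

Since $h\to0$, the expansion of $c$ has the form

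$$c\sim c_0+\sum_{m\ge1}\varepsilon^mc_m(f,\lambda),\qquad c_0=e-\Big(\frac\lambda{4\pi}+D+\Lambda\Big)f+Q(f).$$

Each $c_m$ is a polynomial in $\lambda$ with bounded holomorphic coefficients on $|f|<r_0$. The no-slip condition $c=0$ reads

$$f=4\pi\delta\,\big[e-(D+\Lambda)f+Q(f)+\eta(f)\big], \tag{5.1}$$

where $\delta=1/\lambda$ and $\eta=c-c_0$.

By Cauchy's estimate we can fix $\delta_0$ with the following property. For complex $|\delta|<\delta_0$ and *any* holomorphic $\eta$ bounded by $1$, the right side of (5.1) is a $\frac12$-contraction of $|f|\le r_0/2$. For small $\varepsilon$ we therefore obtain a real solution $f$ of $c=0$. By uniqueness [15], the corresponding $U$ is the solution of (1.1).

**This $f$ is the force.** Test the Oseen equation for $V+h$ on $\mathbb R^2$ against $\varphi$ from (2.5), rescaled to the variable $y$. Since $s$ exerts no force, $\int s\cdot\Delta\varphi=0$, and we get

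$$f\cdot a=\int \big(v\cdot\Delta\varphi+v\otimes U:\nabla\varphi\big)\,dy.$$

Also $\int e\cdot\Delta\varphi=0$ and $\int U\cdot\nabla\varphi_1=0$. So the right side equals $F\cdot a$ by (2.5).

**Expansion of the force.** Fix $N$ and solve (5.1) with

$$\eta=\sum_{1\le m<N}t^mc_m(f,1/\delta),$$

where $t$ and $\delta$ are independent complex variables. For suitable $\kappa>0$ and $C$, depending on $N$, we have $|\eta|\le1$ on the set $0<|\delta|<\delta_0$, $|t|<\kappa|\delta|^C$. The solution $f_N(t,\delta)$ is bounded and holomorphic there.

Its Taylor coefficients $F_m$ in $t$, for $m<N$, do not depend on $N$. They are holomorphic in $0<|\delta|<\delta_0$ and are $O(|\delta|^{-Cm})$. So each has at most a pole at $0$, and $F_0$ is holomorphic at $0$ and solves (1.4). The contraction property and Cauchy's estimate give

$$F=f_N(\varepsilon,1/\lambda)+O(\varepsilon^N\lambda^{C'})=\sum_{m<N}\varepsilon^mF_m+O(\varepsilon^N\lambda^{C'}).$$

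**Expansion of the velocity.** Take a long outer partial sum $\sum_{m<N}\varepsilon^mb_m(y,\lambda;f)$ for $U$. Substitute $f=f_N(t,\delta)$, expand $b_m$ in $t$ to order $N-m$, and put $t=\varepsilon$. Collecting powers defines coefficients $U_m$ with the stated analyticity.

Since $\chi v=O(\lambda)$, estimate (3.2) holds with $\nu=-1$ and any $\theta'\in(\theta,1)$, uniformly in $f$. By Cauchy's estimate, the error introduced on $|y|\ge\varepsilon^\theta$ is $O(\varepsilon^{N(1-\theta/\theta')}\lambda^{C'})$. The inner expansion is treated in the same way. This proves (1.2) for $n=2$ and Theorem 1(a).

**The uniform formula.** Because $h=O(\varepsilon^{1/4})$, both series of $h$ start at $m=1$. Use (3.2) with $\theta$ close to $1$ for the outer coefficients and close to $0$ for the inner ones. Since the exponents in Lemma 4(ii) are integers, these coefficients are $O(|y|^{1-m})$ at $0$ and $O(\langle x\rangle^{m-1})$, up to logarithms. Lemma 4(i) with $\theta=\frac12$ now gives $\sup|h|=O(\varepsilon\lambda^C)$.

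It follows that $g=\Gamma F+\text{constant}+O(\varepsilon\lambda^C)$, so $s=S(\Gamma F)+O(\varepsilon\lambda^C)$. Replacing $F$ by $F_0$ gives (1.5). For fixed $\varepsilon$, the main term of (1.5) is holomorphic in $|\delta|<\delta_0$ and bounded uniformly in $x\in\Omega$. Its Taylor series therefore converges uniformly at $\delta=1/\lambda$. ∎

## 6. Three dimensions: proofs of Theorem 1(b) and Theorem 3

### Proof of Theorem 1(b)

By uniqueness, the solution of Section 4 is the solution of (1.1). Proposition 8, Lemma 4 and (2.5) give (1.2), polyhomogeneity and matching. The inner series starts at $m=0$ because $u$ is uniformly bounded. The outer series starts with $U_0=e$ because $\|v\|_{X_0}=O(\varepsilon^{1/4})$. The boundary conditions pass to the coefficients by uniform convergence. Inserting the expansions into the weak form of the equations gives (1.3).

Write the common double series as

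$$\mathcal N=\sum\varepsilon^m|y|^jp_{mj}(\omega,\log|y|,\lambda).$$

Such a term has *outer order* $m\ge0$, *degree* $j$ and *inner order* $m+j\ge0$. We use two standard uniqueness facts.

* **(U1)** A solution of the homogeneous Oseen system in $\mathbb R^3\setminus\{0\}$ that is $O(|\log|y||^C)$ at $0$ and vanishes at infinity is zero. Indeed, the singularity is removable and Liouville's theorem applies.
* **(U2)** A Stokes flow in $\Omega$ that vanishes on $\partial\Omega$ and at infinity is zero.

Suppose two systems of coefficients as in (b) agree below order $m$. The terms of $U_m$ of negative degree have inner order below $m$, so they agree. By (U1), the two $U_m$ agree. The terms of $u_m$ of nonnegative degree have outer order at most $m$, so they agree. By (U2), the two $u_m$ agree. This proves uniqueness. ∎

In particular, $u_0=e-\Gamma Ae+O(|x|^{-2})$ is the Stokes flow, $U_1=-EAe$, and $u_1=-E^{(0)}Ae+o(1)$ at infinity.

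For the unit sphere, $A=6\pi I$ and $u_0$ is even in $x$. By (1.3) and (2.2), the even part of $u_1$ is the Stokes flow with limit $\frac38e$. Formula (2.5) with even $\varphi$ gives $F_1=6\pi\cdot\frac38e$.

### Proof of Theorem 3

**Step 1. Formal solutions in the overlap region.** Let $\mathcal A$ be the algebra spanned by the functions $|y|^a(\log|y|)^kH(y)$, where $a\in\mathbb Z$ and $H$ is a homogeneous harmonic polynomial. Let $\partial_*$ be formal differentiation with respect to $\log|y|$, with the homogeneous factors held fixed. It is a derivation that commutes with $\nabla$. If $H$ has degree $l$, then

$$\Delta\big(|y|^{a+2}p(\log|y|)H\big)=|y|^aH\,(\partial_*+a+2)(\partial_*+a+2l+3)p .$$

Using this formula, fix a right inverse $\mathcal J$ of $\Delta$ on $\mathcal A$ that raises the degree by $2$ and preserves parity. It preserves the polynomials. It also preserves

$$\mathcal R=\operatorname{span}\{|y|^aH:\ a\text{ odd},\ a\ge-2l-1\}=\operatorname{span}\{y^\alpha\partial^{\alpha'}|y|^{-1}\},$$

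because $(a+2)(a+2l+3)\ne0$ there. Put

$$\Pi T=(\Delta-\nabla\operatorname{div})\mathcal J^2\operatorname{div}T.$$

Then $\Pi T$ is solenoidal and $\Delta\Pi T-\operatorname{div}T$ is a gradient. The operator $\Pi$ raises the degree by $1$ and reverses parity.

Let $\mathcal H$ be the span of the homogeneous Stokes flows in $\mathbb R^3\setminus\{0\}$. By Lamb's classical general solution, a Stokes flow of the form $|y|^jp(\omega,\log|y|)$ contains no logarithm. If $j\ge0$, it is a polynomial. If $j<0$, we call it *decaying*; it is then a combination of derivatives of the columns of $\Gamma$ and of $y/|y|^3$. So a decaying flow has entries in $\mathcal R$ and parity $(-1)^{j+1}$.

For $\alpha\in\mathcal H$, let $W(\alpha)=\sum_{p\ge1}W_p(\alpha)$ be the formal power series in $\alpha$ that solves

$$W=\alpha+\Pi(W\otimes W).$$

It solves the Navier–Stokes equations formally. So $\partial_*W$ solves their linearization, and

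$$\beta(\alpha):=\partial_*W-\Pi(\partial_*W\otimes W+W\otimes\partial_*W)=\sum_p\beta_p(\alpha)$$

takes values in $\mathcal H$. Differentiating the equation for $W$ in $\alpha$ shows that $\partial_*W=W'(\alpha)\beta(\alpha)$. Hence **replacing $\log|y|$ by $\log|y|+\tau$ turns $W(\alpha)$ into $W(e^{\tau\beta}\alpha)$**, where $e^{\tau\beta}$ is the formal flow of the vector field $\beta$.

Clearly $\beta_1=0$. We claim that $\beta_2=\partial_*W_2$ vanishes too. Consider $\Pi(a\otimes b)$ for homogeneous $a,b\in\mathcal H$.

* If at least one factor is a polynomial, the result is a polynomial or has entries in $\mathcal R$. So it has no logarithm.
* If both factors decay, $\partial_*\Pi(a\otimes b)$ is an element of $\mathcal H$ of some degree $j<0$ and parity $(-1)^j$. So it is zero.

Thus $\beta$ begins with $\beta_3=\partial_*W_3$.

**Step 2. The degree in $\lambda$.** The double series $\mathcal N$ solves the Navier–Stokes equations formally, by the weak form of (1.3). Induction on the inner order shows that its terms lie in $\mathcal A[\lambda]$ and that

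$$\alpha=\mathcal N-\Pi(\mathcal N\otimes\mathcal N)$$

has terms in $\mathcal H[\lambda]$. So $\mathcal N=W(\alpha)$. Each term here involves finitely many operations, since $\Pi$ raises the inner order.

Since $\log|y|=\log|x|-\lambda$, the expansions of the $u_m$ at infinity are represented by

$$\mathcal N'=W(\alpha'),\qquad\alpha'=e^{-\lambda\beta}\alpha,$$

with the logarithm in $\mathcal N'$ read as $\log|x|$.

Call a series *tame through $m$* if, for each $i\le m$, its part of inner order $i$ has degree at most $i/2$ in $\lambda$. This property is preserved by $W$ and its inverse. It is also preserved by $e^{\pm\lambda\beta}$: each new factor $\lambda$ comes with some $\beta_p$, which raises the inner order by $p-1\ge2$.

We prove by induction that

$$\deg_\lambda u_m\le\frac m2\quad(m\geq0),\qquad\deg_\lambda U_m\le\frac{m-1}2\quad(m\ge1). \tag{6.1}$$

This holds for $m=0$. Assume it below $m\ge1$. Then $\mathcal N'$, $\alpha'$, $\alpha$ and $\mathcal N$ are tame through $m-1$.

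For $k>(m-1)/2$, the coefficient of $\lambda^k$ in $U_m$ solves the homogeneous Oseen system. It has no terms of negative degree, since these have inner order at most $m-1$. So it vanishes by (U1).

The part of $\alpha$ of outer order $0$ is $e$. Hence the nondecaying terms of $\alpha$ of inner order $m$ have outer order between $1$ and $m$. By the bounds on the $U_i$, their degree in $\lambda$ is **strictly less** than $m/2$. At inner order $m$, the difference $\alpha'-\alpha$ involves only inner orders at most $m-2$ of $\alpha$. So it has degree at most $m/2$ in $\lambda$.

For $k\ge m/2$, the coefficient of $\lambda^k$ in $u_m$ is a Stokes flow vanishing on $\partial\Omega$, by (1.3). Its expansion at infinity is the corresponding coefficient of $\alpha'$. If $k>m/2$, this decays, and the flow vanishes by (U2). This proves (6.1). By (2.5), $\deg_\lambda F_m\le m/2$.

**Step 3. The leading logarithms.** Denote by a hat the sum of the terms whose inner order is exactly twice their power of $\lambda$. Put $z=-\varepsilon^2\lambda$, so that $\hat F=\mathcal F(z)$. Step 2 and (2.5) show that

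* $\hat\alpha=e+{}$decaying terms;
* $\hat\alpha'=e^{-\lambda\beta_3}\hat\alpha$;
* $\hat\alpha'$ is the expansion at infinity of $\hat u$, a formal series of Stokes flows vanishing on $\partial\Omega$, with total force $\mathcal F$.

We need $\beta_3$ on fields of the form $a+\Gamma f+(\text{terms of degree}\le-2)$, with $a$ constant.

First, $\beta_3$ has no Stokeslet component. Indeed, the cubic part of the momentum flux of $W$ through the sphere $|y|=r$ is independent of $r$. Its coefficient of $\log r$ is the force of $\beta_3$, which therefore vanishes.

Second, $\beta_3$ raises the degree by $2$. So it can produce a nondecaying term only from arguments of degrees $(0,0,0)$, $(0,0,-1)$, $(0,0,-2)$ or $(0,-1,-1)$. In the first three cases $W_3$ is zero or has entries in $\mathcal R$, so $\beta_3=0$. The last case gives a constant vector, which Step 4 shows to be $\mathcal C(f)a$.

Along the flow of $\beta_3$, therefore, $f$ is constant, $da/d\tau=\mathcal C(f)a$, and no growing terms appear. In our case $f=-\varepsilon\mathcal F$. So $\hat u$ has the limit $\exp(z\,\mathcal C(\mathcal F))e$ at infinity, and its force is $A$ times this limit. This is (1.6).

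Equation (1.6) has a unique formal solution, which converges by the analytic implicit function theorem. For the sphere, $\mathcal F=6\pi\phi\,e$ with $\phi=\exp(\frac9{40}z\phi^2)$. Lagrange inversion gives the stated $\mathcal F_k$. Together with the value of $F_1$ found above, this gives the drag formula.

**Step 4. Computation of $\mathcal C$.** Put $b=f/8\pi$, and write $p_\omega=p\cdot\omega$ for any vector $p$. The relevant part of $W_3$ is $\Pi T$, where

$$T=w\otimes w'+w'\otimes w+w''\otimes a,\qquad w=\Gamma f,\quad w'=\Pi(w\otimes a),\quad w''=\Pi(w\otimes w).$$

The terms $a\otimes w$ and $a\otimes w''$ have zero divergence and are omitted. The fields $w'$ and $w''$ are odd, of degrees $0$ and $-1$. This determines them from their Stokes equations, since $\mathcal H$ has no odd elements of those degrees. Explicitly,

$$w=\frac{b+b_\omega\omega}{|y|},\qquad w'=\frac{3a_\omega b-b_\omega a+(a_\omega b_\omega-a\cdot b)\omega}4,\qquad w''=\frac{b_\omega b+(2b_\omega^2-|b|^2)\omega}{2|y|}.$$

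Here $w'$ comes from the odd part of (2.2), and $w''$ is the quadratic term of Landau's jet. Both can be checked by differentiation.

The tensor $T$ is homogeneous of degree $-1$. Up to an element of $\mathcal H$,

$$(\Pi T)_i(y)=-\int\big[(\partial_k\Gamma_{ij})(y-\xi)-1_{|\xi|>1}(\partial_k\Gamma_{ij})(-\xi)\big]T_{jk}(\xi)\,d\xi .$$

Rescaling $\xi$ shows that the coefficient of $\log|y|$ is $-\int_{S^2}\partial_k\Gamma_{ij}T_{jk}\,dS$. On the unit sphere, for vectors $p$ and $q$,

$$8\pi\,(\partial_k\Gamma_{ij})p_jq_k=\big[-q_\omega p+p_\omega q+(p\cdot q-3p_\omega q_\omega)\omega\big]_i .$$

In this expression $w\otimes w'+w'\otimes w$ contributes

$$\tfrac12\big(3|b|^2a_\omega-14a_\omega b_\omega^2+3(a\cdot b)b_\omega\big)\omega,$$

and $w''\otimes a$ contributes

$$\tfrac12\Big[-a_\omega b_\omega b+(3b_\omega^2-|b|^2)a+\big((a\cdot b)b_\omega-9a_\omega b_\omega^2+3|b|^2a_\omega\big)\omega\Big].$$

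The spherical mean of $a_\omega\omega$ is $a/3$, and that of $a_\omega b_\omega^2\omega$ is $(|b|^2a+2(a\cdot b)b)/15$. So the two contributions have means

$$\frac{|b|^2a-13(a\cdot b)b}{30}\qquad\text{and}\qquad\frac{6|b|^2a-18(a\cdot b)b}{30}.$$

The coefficient of $\log|y|$ is $-\frac12$ times their sum, namely

$$\frac{31(a\cdot b)b-7|b|^2a}{60}=\mathcal C(f)a .$$

This completes the proof. ∎
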